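# Matter Correlators of JT Gravity in a Box as Dressed Schwarzian Diagrams

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the disk correlators of free scalar matter in Jackiw–Teitelboim gravity with a finite Dirichlet boundary, for any number of insertions and any pattern of crossings. In the Pöschl–Teller quantization of this theory, only uncrossed diagrams had been derived. We prove that every connected fixed-energy amplitude equals the Schwarzian amplitude times one explicit ${}_3F_2$ function per insertion. The formula holds to all orders in the inverse boundary dilaton $1/\Phi_b$. Its remainder is bounded by a power of $\Phi_b$ times $e^{-2\pi\Phi_b}$, the weight of one pinched disk. The previously conjectured out-of-time-ordered four-point function differs from this result at order $\Phi_b^{-2}$, and we show that the conjecture violates locality at that order. Semiclassically, the new vertex becomes the bulk reconstruction kernel of the AdS$_2$ black hole. This gives a maximal Lyapunov exponent with an explicit finite cutoff prefactor.

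## 1 Introduction

Jackiw–Teitelboim (JT) gravity [1] is one of the few gravitational theories whose matter correlators are known beyond perturbation theory. With an asymptotic boundary it reduces to the Schwarzian model [2]. Correlators of free fields are then sums of chord diagrams, with Gamma functions at the vertices and a $6j$ symbol at each crossing [3–8]. The crossings describe gravitational scattering near the horizon and are the source of quantum chaos [9].

The theory with a boundary at finite dilaton $\Phi_b$ was first approached through a $T\bar T$ deformation of the spectrum and the Wheeler–DeWitt equation [10,11]. Griguolo, Papalini, Russo, Seminara and Tarana [12] recently quantized it directly, as a Pöschl–Teller problem for the geodesic length (see also [13]). They derived the partition function, the two-point function and the time-ordered four-point function. For crossed diagrams they conjectured a rule, and they left the Lyapunov exponent of the resulting correlator open.

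Later work developed the classical first-order formulation [14] and the extension to sinh dilaton gravity [15]. Papalini [16] identified the Pöschl–Teller problem with the radial sector of the boundary particle of Kitaev–Suh and Yang [5,6] at finite imaginary magnetic field. He wrote correlators as Witten diagrams dressed by this particle and evaluated the two-point function. To our knowledge, no crossed diagram has been computed in this framework away from the Schwarzian limit.

In this paper we compute all of them. Set $\nu=\Phi_b$ and consider a connected chord diagram $D$ with $n$ endpoints. Endpoint $j$ has weight $\Delta_j$ and separates boundary arcs with spectral parameters $s_{j-1}$ and $s_j$. We prove that, at fixed energies, the finite cutoff amplitude $\mathcal A_D$ and the Schwarzian amplitude $\mathcal S_D$ satisfy

$$
e^{-2\pi\nu(n-1)}\mathcal A_D=\mathcal S_D\prod_{j=1}^nU_{\Delta_j}(s_j,s_{j-1})+O(\nu^Ne^{-2\pi\nu})\tag{1.1}
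$$

for some $N$. With $b=\frac12+i\nu$, the vertex function is

$$
U_\Delta(s,s')=\frac{(i\nu)^\Delta\,\Gamma(b+is)}{\Gamma(b+\Delta+is)}\;{}_3F_2\!\left(\begin{matrix}\Delta,\ \Delta+is+is',\ \Delta+is-is'\\ 2\Delta,\ \ b+\Delta+is\end{matrix};1\right).\tag{1.2}
$$

The precise statement, with error bounds that are explicit in the energies, is (3.1).

The proof writes the cutoff dependence as a Laplace transform in $n$ angles, one for each insertion. In the leading sector, contracted insertions cannot meet until the angles add up to $\pi$. Below that threshold the Klein–Gordon equation fixes the dependence on every angle exactly. A similar use of the field equation underlies geodesic Witten diagrams and OPE blocks [17,18].

For the out-of-time-ordered correlator (OTOC), (1.1) disagrees with the conjecture of [12]. That proposal sums over crossing kernels with shifted weights $\Delta+k$, whereas only the unshifted kernel appears in (1.1). We also rule out the conjecture by a test that does not depend on our definition of crossed diagrams: it fails to match the time-ordered correlator when two insertions coincide.

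As in [12], matter propagates on the whole hyperbolic plane and is not reflected by the wall. For $n\geq4$ we bound the remainder in (1.1) but do not evaluate it.

Section 2 defines the correlators and shows that they reproduce the amplitudes derived in [12]. Section 3 proves the factorization formula. Section 4 applies it to two- and four-point functions and states the diagrammatic rules. Section 5 studies chaos at the saddle-point level, and Section 6 concludes. Technical steps are in four appendices.

## 2 JT gravity in a box with matter

### 2.1 Pöschl–Teller data

We use the conventions of [12], with $8\pi G_N=\hbar=1$, and a sign $\pm$ inside a Gamma function denotes a product over both choices. The energy eigenfunctions are $\psi_s(L)=(\frac12\sinh L)^{1/2}\varphi_s(L)$, where

$$
\varphi_s(L)=\cosh(L/2)^{-1-2is}\,{}_2F_1\!\left(\tfrac12+is+i\nu,\tfrac12+is-i\nu;1;\tanh^2\tfrac L2\right).\tag{2.1}
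$$

The spectral measure, energy and partition function are

$$
d\mu(s)=\rho(s)\,ds=\frac{2s\sinh2\pi s\;ds}{\cosh2\pi s+\cosh2\pi\nu},\qquad E(s)=\nu-\sqrt{\nu^2-s^2},\qquad Z=e^{2\pi\nu}\!\int_0^\nu\! d\mu\,e^{-\beta E}.\tag{2.2}
$$

A scalar of mass squared $\Delta(\Delta-1)$, with $\Delta>0$, has the Green's function

$$
G_\Delta=\nu^{2\Delta}\mathcal G_\Delta,\qquad \mathcal G_\Delta(L)=\cosh(L/2)^{-2\Delta}\,{}_2F_1\!\left(\Delta,\Delta;2\Delta;\cosh^{-2}\tfrac L2\right).\tag{2.3}
$$

Its matrix elements were found in [12] as a series,

$$
M_\Delta(s,s')\equiv\langle s'|G_\Delta|s\rangle=\sum_{k\ge0}\frac{c_k(\Delta)}{\nu^{2k}}\gamma_{\Delta+k}(s,s'),\qquad c_k(\Delta)=\frac{(\Delta)_k^2}{k!\,(2\Delta)_k}.\tag{2.4}
$$

Here $\gamma_\Delta$ is the matrix element of $(\nu/\cosh\frac L2)^{2\Delta}$, which is proportional to a Wilson function.

### 2.2 Gluing wavefunctions around a polygon

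Two crossing geodesics cannot belong to the same foliation, so a crossed correlator is not a product of length operators. We define it by the boundary particle prescription [5,6,16]. By Gauss–Bonnet, a hyperbolic disk has weight $e^{\nu(2\pi+\text{Area}-\beta)}$. Cut the disk along the geodesics that join consecutive insertions. This leaves one Hartle–Hawking wavefunction for each boundary arc, and a central polygon with weight $e^{\nu\,\text{Area}}$.

Let $w=x+iz$ be a point of the upper half-plane, with distance $d(w,w')$ and measure $[dw]=dx\,dz/(4\pi z^2)$. The integral of $dx/z$ along the geodesic from $w$ to $w'$ is

$$
\eta(w,w')=2\arg(w-\bar w')-\pi .
$$

By Stokes' theorem, the sum of $\eta$ around a polygon is its signed area. Define

$$
\Pi_s(w,w')=e^{\nu\eta(w,w')}\varphi_s(d(w,w')),\qquad \mathcal K_\beta=\int_0^\nu d\mu(s)\,e^{-\beta E(s)}\,\Pi_s .\tag{2.5}
$$

Up to the factor $e^{\nu\eta}(\frac12\sinh L)^{-1/2}$, the kernel $\mathcal K_\beta$ is the wavefunction $\langle L|e^{-\beta\hat H}|L=0\rangle$ of [12].

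A chord diagram $D$ is a pairing of $n$ cyclically ordered insertions at times $\tau_j$. The two ends of a chord $(jl)$ have the same weight. The arc lengths are $\beta_j=\tau_{j+1}-\tau_j$, with $\sum_j\beta_j=\beta$. The correlator is

$$
\langle\mathcal O_D\rangle_\beta=\frac{e^{2\pi\nu}}{Z}\int\frac{\prod_j[dw_j]}{\rm vol}\prod_{j=1}^n\mathcal K_{\beta_j}(w_j,w_{j+1})\prod_{(jl)\in D}G_{\Delta_j}(d(w_j,w_l)).\tag{2.6}
$$

Division by the volume of $\mathrm{PSL}(2,\mathbb R)$ is normalized so that it amounts to setting $w_1=i$ and dropping $[dw_1]$.

Our main tool is the Poisson representation derived in Appendix A. With $P(w,u)=z/|w-u|^2$, it reads

$$
\Pi_s(w,w')=\int_{\mathbb R}\frac{du}{\pi}\,P(w,u)^{\frac12+is}P(w',u)^{\frac12-is}\,e^{2\nu[\arg(w-u)-\arg(w'-u)]}.\tag{2.7}
$$

### 2.3 Reduction to connected diagrams

We call $D$ *connected* if no proper interval of consecutive endpoints is closed under the pairing. Its fixed-energy amplitude is

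$$
\mathcal A_D(s_1,\dots,s_n)=\int\frac{\prod_j[dw_j]}{\rm vol}\prod_j\Pi_{s_j}(w_j,w_{j+1})\prod_{(jl)\in D}G_{\Delta_j}(d(w_j,w_l)).\tag{2.8}
$$

Appendix B shows that this integral converges absolutely.

All other diagrams reduce to connected ones. To a kernel $e^{\nu\eta}k(d)$ associate the transform

$$
\hat k(s)=\tfrac12\int_0^\infty dL\,\sinh L\;k(L)\varphi_s(L).
$$

By (A.2), composing two such kernels multiplies their transforms.

If $D$ is not connected, choose a minimal closed interval of endpoints and integrate over its interior points. By isometry invariance, the result is a kernel of the above type between the first and last points. Its transform is the amplitude of the subdiagram, closed by an arc with parameter $s$. It can therefore be absorbed into the two neighbouring arcs, which now share this parameter.

Iterating, (2.6) becomes an integral of a product of connected amplitudes, with one measure $d\mu$ for each region that touches the boundary.

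For a single chord the factors $e^{\nu\eta}$ cancel, and $\mathcal A_D=M_\Delta$. Hence (2.6) reproduces the partition function, two-point function and time-ordered four-point function of [12] exactly, including their nonperturbative terms.

### 2.4 The Schwarzian amplitudes

At large cutoff one rescales $z\to z/\nu$, and the kernel (2.7) is replaced by [5,6]

$$
\begin{aligned}
\Pi^\infty_s(w,w')&=\int_x^{x'}\frac{du}\pi\Big(\frac z{(u-x)^2}\Big)^{\frac12+is}\Big(\frac{z'}{(x'-u)^2}\Big)^{\frac12-is}e^{-\frac{2z}{u-x}-\frac{2z'}{x'-u}}\\
&=\frac{2\sqrt{zz'}}{\pi|x'-x|}\,e^{-2\frac{z+z'}{x'-x}}\,K_{2is}\Big(\frac{4\sqrt{zz'}}{|x'-x|}\Big).
\end{aligned}\tag{2.9}
$$

The variable $u$ runs in the positive direction, through infinity if $x'<x$. The Schwarzian amplitude $\mathcal S_D$ is (2.8) with this kernel, with cyclically ordered $x_j$, and with $G_\Delta$ replaced by $(4zz'/(x-x')^2)^\Delta$. The accompanying measure is $d\mu_\infty=4s\sinh(2\pi s)\,ds$.

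These integrals are evaluated by the known diagrammatic rules [3,4,6–8]. In our normalization one chord gives

$$
g_\Delta(s,s')=\frac{\Gamma(\Delta\pm is\pm is')}{4\pi^2\,\Gamma(2\Delta)}.\tag{2.10}
$$

Two crossed chords $(13)$ and $(24)$, of weights $\Delta_A$ and $\Delta_B$, give

$$
\mathcal S_\times=\frac1{4\pi^2}\sqrt{g_A(s_4,s_1)\,g_B(s_1,s_2)\,g_A(s_2,s_3)\,g_B(s_3,s_4)}\;R_{\Delta_A,\Delta_B}.\tag{2.11}
$$

Here $R_{\Delta_A,\Delta_B}$ abbreviates the $R$-matrix of [3], written out in Section 5.3 of [12].

## 3 Factorization of the amplitudes

We can now state the main result. *For each connected diagram $D$ with positive weights there are constants $C,N$ such that, for all $\nu\ge1$ and $0\le s_j\le\nu$,*

$$
\boxed{\;e^{-2\pi\nu(n-1)}\mathcal A_D=\mathcal S_D\Big[\prod_{j=1}^nU_{\Delta_j}(s_j,s_{j-1})+\varepsilon_1\Big]+\varepsilon_2\;}\tag{3.1}
$$

*where $|\mathcal S_D|\le C$ and*

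$$
|\varepsilon_1|\le C\nu^N\exp\Big[-2\pi(\nu-\max_js_j)+\pi\sum_j|s_j-s_{j-1}|\Big],\qquad|\varepsilon_2|\le C\nu^Ne^{-2\pi\nu}.\tag{3.2}
$$

In the proof, indices are cyclic and we write

$$
\sigma_j=s_j-s_{j-1},\qquad\omega_j=s_j+s_{j-1},\qquad\Delta_{\rm tot}=\sum_{j=1}^n\Delta_j .
$$

Note that $\sum_j\sigma_j=0$.

### 3.1 The cutoff as a Laplace variable

Insert (2.7) for each arc, with integration variable $u_j$. Apart from its chord, the point $w_j$ is then coupled only to $u_{j-1}$ and $u_j$. Introduce coordinates

$$
e^{t_j+i\theta_j}=\mathrm{sign}(u_j-u_{j-1})\,\frac{w_j-u_{j-1}}{u_j-w_j},\qquad t_j\in\mathbb R,\quad0<\theta_j<\pi .\tag{3.3}
$$

This map is an isometry, so the metric is $(dt_j^2+d\theta_j^2)/\sin^2\theta_j$. The limit $\theta_j\to0$ is the positively oriented boundary arc from $u_{j-1}$ to $u_j$. Taking the modulus, imaginary part and argument of (3.3) gives

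$$
P(w_j,u_j)=\frac{e^{t_j}\sin\theta_j}{|u_j-u_{j-1}|},\qquad P(w_j,u_{j-1})=\frac{e^{-t_j}\sin\theta_j}{|u_j-u_{j-1}|},
$$

$$
\arg(w_j-u_j)-\arg(w_j-u_{j-1})=\pi\,\mathbf 1_{u_{j-1}<u_j}-\theta_j .
$$

Let $m$ be the number of indices with $u_{j-1}>u_j$. It counts how often the sequence $u_j$ winds around the boundary circle, and $1\le m\le n-1$. The amplitude becomes

$$
\mathcal A_D=\nu^{\Delta_{\rm tot}}\sum_{m=1}^{n-1}e^{2\pi\nu(n-m)}\int_{(0,\pi)^n}\prod_j\Big[d\theta_j\,e^{-2\nu\theta_j}(\sin\theta_j)^{i\sigma_j-1}\Big]J_m(\theta),\tag{3.4}
$$

with

$$
J_m(\theta)=\int_{\text{winding }m}\frac1{\rm vol}\prod_j\frac{du_j\,dt_j}{4\pi^2}\frac{e^{i\omega_jt_j}}{|u_j-u_{j-1}|^{1+i\sigma_j}}\prod_{(jl)\in D}\mathcal G_{\Delta_j}(d(w_j,w_l)).\tag{3.5}
$$

An isometry $g$ leaves $m$ and every $\theta_j$ fixed. It shifts $t_j$ by $\frac12\log[g'(u_{j-1})/g'(u_j)]$ and preserves the integrand of (3.5), including its measure. We may therefore fix the gauge on the variables $(u,t)$, independently of $\theta$. For $n\ge4$ we fix three of the $u_j$.

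The functions $J_m$ do not depend on $\nu$. Let $\Theta=\sum_j\theta_j$, and split (3.4) into the region

$$
m=1,\qquad\Theta<\pi-1/\nu,\tag{3.6}
$$

and its complement. On the complement,

$$
e^{-2\pi\nu(m-1)-2\nu\Theta}\le e^2e^{-2\pi\nu}.
$$

The modulus of the remaining integrand is its value at $s_j=0$, whose integral is the finite constant $C_D$ of Appendix B. The complement therefore contributes at most $e^2C_D\,\nu^{\Delta_{\rm tot}}e^{-2\pi\nu}$ to the left side of (3.1). This is the term $\varepsilon_2$.

### 3.2 Exact factorization below the threshold

Let $f_{\Delta,\omega}$ be the Frobenius solution

$$
f''=\Big(\omega^2+\frac{\Delta(\Delta-1)}{\sin^2\theta}\Big)f,\qquad f_{\Delta,\omega}(\theta)=\theta^\Delta\big(1+O(\theta^2)\big).\tag{3.7}
$$

We claim that there is a $\theta$-independent quantity $J_*$ such that

$$
J_1(\theta)=J_*\prod_jf_{\Delta_j,\omega_j}(\theta_j)\qquad\text{whenever }\Theta<\pi.\tag{3.8}
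$$

Take first $n\ge4$ and fix the $u_j$. The $t$ integrals factorize over chords. A chord $(jl)$ of weight $\Delta$ contributes

$$
I(\theta,\theta')=\int dt\,dt'\,e^{i\omega_jt+i\omega_lt'}\,\mathcal G_\Delta\big(d(w_j(t,\theta),w_l(t',\theta'))\big),\qquad\theta+\theta'<\pi .
$$

**The endpoints of a chord stay apart.** For $m=1$ the arcs $[u_{j-1},u_j]$ tile the circle. Since $D$ is connected, $j$ and $l$ are not adjacent, so their closed arcs are disjoint. So are the half-planes $H_j=\{\theta_j\le\pi/2\}$ and $H_l$.

Consider the regions $\{\theta_j\le\theta\}$ and $\{\theta_l\le\theta'\}$. If both angles are at most $\pi/2$, these regions lie in $H_j$ and $H_l$. Otherwise, say $\theta>\pi/2$. The first region is then the set of points within distance $r=\sinh^{-1}|\cot\theta|$ of $H_j$. Since $\theta'<\pi-\theta$, every point of the second lies at depth greater than $r$ inside $H_l$.

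In both cases the regions are disjoint. Their closures in the closed Poincaré disk add only the two arcs, so the closures are disjoint compact sets.

**The integral is regular at the boundary.** Let $\zeta$ be the disk coordinate and $\varrho=1-|\zeta|^2$. Then

$$
\cosh^{-2}(d/2)=\frac{\varrho\varrho'}{\varrho\varrho'+|\zeta-\zeta'|^2}.
$$

On the product of the two compact sets, $\mathcal G_\Delta$ is therefore $(\varrho\varrho')^\Delta$ times a smooth function. If $p$ is the value of $e^{t+i\theta}$ at the centre of the disk, then

$$
\varrho=\frac{4\,{\rm Im}(p)\,e^t\sin\theta}{|e^{t+i\theta}-\bar p|^2}.
$$

It follows that $\mathcal G_\Delta/(\sin\theta\sin\theta')^\Delta$ is smooth down to $\theta=0$ and $\theta'=0$. This function and all its derivatives are $O(e^{-\Delta|t|-\Delta|t'|})$, locally uniformly in the angles. We may thus differentiate under the integral and integrate by parts. Moreover, $I/(\theta\theta')^\Delta$ is smooth at the boundary.

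**The field equation fixes the angular dependence.** At separated points,

$$
\sin^2\theta\,(\partial_t^2+\partial_\theta^2)\,\mathcal G_\Delta=\Delta(\Delta-1)\,\mathcal G_\Delta .
$$

Hence $I$ solves (3.7) in $\theta$ with $\omega=\omega_j$, and in $\theta'$ with $\omega=\omega_l$. The second solution of (3.7), divided by $\theta^\Delta$, behaves as $\theta^{1-2\Delta}$, or as $\log\theta$ if $\Delta=\frac12$. This is not smooth for any $\Delta>0$, so the second solution is absent:

$$
I(\theta,\theta')=f_{\Delta,\omega_j}(\theta)\,f_{\Delta,\omega_l}(\theta')\int dt\,dt'\,e^{i\omega_jt+i\omega_lt'}\lim_{\theta,\theta'\to0}\frac{\mathcal G_\Delta}{(\theta\theta')^\Delta}.\tag{3.9}
$$

Integrating over the $u_j$ proves (3.8). The constant $J_*$ is the integral (3.5) with each $\mathcal G_\Delta$ replaced by the limit in (3.9). At $s_j=0$ all integrands are positive, so Tonelli's theorem and $C_D<\infty$ show that $J_*$ converges. It then converges absolutely for all real energies.

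For $n=2$, send the two points $u_j$ to $0$ and $\infty$. The only remaining variable in (3.5) is $T=t_1+t_2$, and

$$
\sinh^2\frac d2=\frac{\cosh T+\cos(\theta_1+\theta_2)}{2\sin\theta_1\sin\theta_2}.\tag{3.10}
$$

The numerator is positive for $\Theta<\pi$. Thus $\mathcal G_\Delta/(\sin\theta_1\sin\theta_2)^\Delta$ is again smooth, with derivatives of order $e^{-\Delta|T|}$. The same differential equation argument gives (3.8).

### 3.3 The vertex function

To identify $J_*$, apply the same steps to the Schwarzian amplitude, using the first line of (2.9). The coordinates are the linearization of (3.3) in $z$:

$$
e^{t_j}=\frac{|x_j-u_{j-1}|}{|u_j-x_j|},\qquad\theta_j=\frac{z_j\,|u_j-u_{j-1}|}{|x_j-u_{j-1}|\,|u_j-x_j|}\in(0,\infty).
$$

Only $m=1$ occurs. The factor $\sin\theta_j$ becomes $\theta_j$, and the exponential becomes $e^{-2\theta_j}$. Each chord is exactly $(\theta\theta')^\Delta$ times the limit in (3.9). Therefore

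$$
\mathcal S_D=J_*\prod_j\int_0^\infty d\theta\,e^{-2\theta}\theta^{\Delta_j+i\sigma_j-1}=J_*\prod_j2^{-\Delta_j}\Gamma(\Delta_j+i\sigma_j).\tag{3.11}
$$

In particular, $|\mathcal S_D|$ is bounded by its finite value at $s_j=0$.

Set $h_j(\theta)=(\sin\theta)^{i\sigma_j-1}f_{\Delta_j,\omega_j}(\theta)$. By (3.8) and (3.11), the region (3.6) contributes exactly

$$
\mathcal S_D\prod_j\frac{(2\nu)^{\Delta_j}}{\Gamma(\Delta_j+i\sigma_j)}\int_{\Theta<\pi-1/\nu}\prod_jd\theta_j\,e^{-2\nu\theta_j}h_j(\theta_j)\tag{3.12}
$$

to the left side of (3.1). Appendix C shows that the last integral can be replaced by a product of integrals along the positive imaginary axis, at the cost of an error $\varepsilon_1$ that obeys (3.2).

On that axis use $y=1-e^{2i\theta}\in(0,1)$. Equation (3.7) has exponents $(\Delta,1-\Delta)$ at $y=0$, and $\pm i\omega/2$ at both $y=1$ and $y=\infty$. Hence

$$
f_{\Delta,\omega}=(iy/2)^\Delta(1-y)^{i\omega/2}\,{}_2F_1(\Delta,\Delta+i\omega;2\Delta;y).\tag{3.13}
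$$

We also have $\sin\theta=\frac i2y(1-y)^{-1/2}$, $d\theta=\frac i2\,dy/(1-y)$ and $e^{-2\nu\theta}=(1-y)^{i\nu}$. Thus

$$
\int_0^{i\infty}\!d\theta\,e^{-2\nu\theta}h_j=\Big(\frac i2\Big)^{\Delta_j+i\sigma_j}\!\int_0^1\!dy\,y^{\Delta_j+i\sigma_j-1}(1-y)^{b+is_{j-1}-1}\,{}_2F_1(\Delta_j,\Delta_j+i\omega_j;2\Delta_j;y).
$$

The series can be integrated term by term, since the integrals of the absolute values are $O(k^{-3/2})$. The $y$ integral equals

$$
\frac{\Gamma(\Delta_j+i\sigma_j)\,\Gamma(b+is_{j-1})}{\Gamma(b+\Delta_j+is_j)}\;{}_3F_2\!\left(\begin{matrix}\Delta_j,\ \Delta_j+i\omega_j,\ \Delta_j+i\sigma_j\\2\Delta_j,\ \ b+\Delta_j+is_j\end{matrix};1\right).
$$

In the product over $j$ the factors $(i/2)^{i\sigma_j}$ cancel, and $\Gamma(b+is_{j-1})$ can be relabelled as $\Gamma(b+is_j)$. Substituting into (3.12) gives $\mathcal S_D\prod_jU_{\Delta_j}(s_j,s_{j-1})$. This completes the proof of (3.1).

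### 3.4 Thermal correlators

The bounds survive the energy integrals. By (3.2), the total error in (3.1) is at most $C\nu^N\exp(-2\pi\nu+4\pi\sum_js_j)$. We also have $e^{2\pi\nu}\rho(s)\le2se^{2\pi s}$ and $E(s)\ge s^2/2\nu$. Maximizing each exponent over $s_j$, we find that the error in $Z\langle\mathcal O_D\rangle_\beta$ is at most

$$
C'\nu^{N'}\exp\Big[-2\pi\nu\Big(1-9\pi\sum_j\frac1{{\rm Re}\,\beta_j}\Big)\Big].\tag{3.14}
$$

This bound is uniform in real time. In the Schwarzian regime $\beta_j\propto\nu$, it is a power of $\nu$ times $e^{-2\pi\nu}$. It is also exponentially small at fixed, sufficiently large proper lengths $\beta_j$. In that regime the wall stays at a finite distance from the horizon as $\nu\to\infty$.

## 4 Correlation functions

In this section $\simeq$ denotes equality to all orders in $1/\nu$ at fixed energies.

### 4.1 Two-point function

For one chord, (3.1) sums the series of Wilson functions (2.4):

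$$
M_\Delta(s,s')\simeq e^{2\pi\nu}g_\Delta(s,s')\,U_\Delta(s,s')\,U_\Delta(s',s).\tag{4.1}
$$

In this case we can also keep the nonperturbative terms. Only $m=1$ exists, and (3.10) is invariant under $\theta_j\to\pi-\theta_j$. This reflection maps $\Theta>\pi$ onto the region where (3.8) holds. With $f=f_{\Delta,s+s'}$, we obtain the exact formula

$$
M_\Delta=\frac{(2\nu)^{2\Delta}\Gamma(\Delta\pm i(s+s'))}{2\pi^2\,\Gamma(2\Delta)}\int_{\Theta<\pi}\!d^2\theta\,\cosh\big(2\nu(\pi-\Theta)\big)\Big(\frac{\sin\theta_1}{\sin\theta_2}\Big)^{i(s-s')}\frac{f(\theta_1)f(\theta_2)}{\sin\theta_1\sin\theta_2}.\tag{4.2}
$$

We will need the first correction explicitly. Let $\kappa=\Delta(\Delta+1)$. Equation (3.7) gives

$$
h(\theta)=\theta^{\Delta+i\sigma-1}\Big[1+\Big(\frac{3\omega^2+\kappa+1}{6(2\Delta+1)}-\frac{i\sigma}6\Big)\theta^2+O(\theta^4)\Big].
$$

By Watson's lemma, the Laplace transform replaces $\theta^2$ by $(\Delta+i\sigma)_2/4\nu^2$. Multiplying the results for $\pm\sigma$ gives

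$$
U_\Delta(s,s')U_\Delta(s',s)=1+\frac{2v_\Delta}{\nu^2}+O(\nu^{-4}),\qquad v_\Delta=\frac{\frac13\kappa(\kappa+1)+2\kappa(s^2+s'^2)-(s^2-s'^2)^2}{8(2\Delta+1)}.\tag{4.3}
$$

Inverting (2.4) to the same order gives $\gamma_\Delta=M_\Delta-\frac\Delta{2\nu^2}M_{\Delta+1}+\dots$, that is,

$$
\gamma_\Delta=e^{2\pi\nu}g_\Delta\Big[1+\frac{2(v_\Delta-q_\Delta)}{\nu^2}+O(\nu^{-4})\Big],\qquad q_\Delta\equiv\frac\Delta4\frac{g_{\Delta+1}}{g_\Delta}=\frac{\Delta^4+2\Delta^2(s^2+s'^2)+(s^2-s'^2)^2}{8(2\Delta+1)}.\tag{4.4}
$$

Scattering theory provides an independent check. The operator $\nu^2/\cosh^2\frac L2$ is the Pöschl–Teller potential itself. Its diagonal element therefore follows from the $\nu$ derivative of the phase shift given in Appendix B of [12]:

$$
\gamma_1(s,s)=\frac{\nu s}{\pi\rho(s)}\,{\rm Re}\Big[\frac{\Gamma'}{\Gamma}(b+is)-\frac{\Gamma'}{\Gamma}(b-is)\Big]=\frac{2s^2}{\pi\rho(s)}\Big[1+\frac{1+4s^2}{12\nu^2}+\dots\Big].
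$$

This agrees with (4.4), since $g_1(s,s)=s/(2\pi\sinh2\pi s)$ and $v_1-q_1=(1+4s^2)/24$ at $s'=s$.

### 4.2 Four-point function (OTOC)

Consider the transformation [19, Corollary 3.3.5]

$$
{}_3F_2\!\left(\begin{matrix}a_1,a_2,a_3\\d,\ e\end{matrix};1\right)=\frac{\Gamma(e)\,\Gamma(e'-a_1)}{\Gamma(e-a_1)\,\Gamma(e')}\,{}_3F_2\!\left(\begin{matrix}a_1,d-a_2,d-a_3\\d,\ e'\end{matrix};1\right),\qquad e'=d+e-a_2-a_3 .
$$

Applied to (1.2) with $a_1=\Delta+is+is'$ and $d=2\Delta$, it shows that $U_\Delta(s,s')/\Gamma(b\pm is)$ is symmetric in $s$ and $s'$. The asymmetric factors cancel around the boundary, so

$$
\Big[\prod_jU_{\Delta_j}(s_j,s_{j-1})\Big]^2=\prod_jU_{\Delta_j}(s_j,s_{j-1})\,U_{\Delta_j}(s_{j-1},s_j).
$$

The product on the left tends to one at large $\nu$ before squaring, which fixes the sign of the root. Combining this with (2.11), (3.1) and (4.1), the crossed amplitude is

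$$
\boxed{\;\mathcal A_\times\simeq\frac{e^{2\pi\nu}}{4\pi^2}\sqrt{M_A(s_4,s_1)\,M_B(s_1,s_2)\,M_A(s_2,s_3)\,M_B(s_3,s_4)}\;R_{\Delta_A,\Delta_B}\;}\tag{4.5}
$$

The conjecture in Section 5.3 of [12] is instead

$$
\mathcal A^{\rm conj}_\times=\frac{e^{2\pi\nu}}{4\pi^2}\sum_{k,l\ge0}\frac{c_k(\Delta_A)c_l(\Delta_B)}{\nu^{2k+2l}}\sqrt{\gamma_{\Delta_A+k}\,\gamma_{\Delta_B+l}\,\gamma_{\Delta_A+k}\,\gamma_{\Delta_B+l}}\;R_{\Delta_A+k,\Delta_B+l},\tag{4.6}
$$

with the same energy arguments. We have supplied the prefactor $e^{2\pi\nu}/4\pi^2$, which is needed to recover (2.11) at large cutoff.

The expectation of [12] that the crossing kernel is insensitive to the wall is thus correct. However, the sum over $k$ belongs inside each vertex. It does not change the weight carried by the line through the crossing.

### 4.3 A test of locality

When $\tau_3\to\tau_2$, the endpoints of $\mathcal O_A(\tau_1,\tau_3)$ and $\mathcal O_B(\tau_2,\tau_4)$ meet. Two distinct free scalars commute at the same point, so the crossed correlator must reduce to the time-ordered one. Whatever its definition, the crossed amplitude must therefore satisfy

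$$
\int d\mu(s_2)\,\mathcal A_\times=M_A(s_4,s_1)\,M_B(s_3,s_4)\tag{4.7}
$$

order by order in $1/\nu$.

Define the average

$$
\overline F=\frac{\int_0^\infty d\mu_\infty(s_2)\,F\,\mathcal S_\times}{g_A(s_4,s_1)\,g_B(s_3,s_4)} .
$$

For a symmetric function $y_\Delta(s,s')$, let

$$
\delta y=\overline{y_B(s_1,s_2)+y_A(s_2,s_3)}-y_A(s_4,s_1)-y_B(s_3,s_4).
$$

Appendix D derives the Schwarzian identities

$$
\overline1=1,\qquad\delta q=\tfrac12W,\qquad\delta\big[\Delta(s^2+s'^2)\big]=2W,\tag{4.8}
$$

where

$$
W=\Delta_B(s_1^2-s_4^2)+\Delta_A(s_3^2-s_4^2)+\Delta_A\Delta_B(\Delta_A+\Delta_B).\tag{4.9}
$$

For the amplitude (4.5), the ratio of the two sides of (4.7) is $1+\delta v/\nu^2+\dots$. By (4.3) and (4.4),

$$
v_\Delta+q_\Delta=\tfrac\Delta4(s^2+s'^2)+\text{const}.
$$

Hence $\delta v=0$, and (4.5) passes the test.

For (4.6), expanded term by term, the $k=l=0$ term has $v-q$ at each vertex. The terms with $k+l=1$ are evaluated by using $\overline 1=1$ at the shifted weights. They add $[2q_A(s_4,s_1)+2q_B(s_3,s_4)]/\nu^2$ to the ratio. Altogether,

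$$
\frac{\int d\mu(s_2)\,\mathcal A^{\rm conj}_\times}{M_A(s_4,s_1)M_B(s_3,s_4)}=1+\frac{\delta v-\delta q}{\nu^2}+\dots=1-\frac W{2\nu^2}+O(\nu^{-4}).\tag{4.10}
$$

The conjectured correlator therefore jumps when two insertions pass each other. Since $W$ depends on the energies, no change of normalization can remove the jump.

### 4.4 Diagrammatic rules

Section 2.3 and equation (3.1) give the following rules for an arbitrary chord diagram, up to the remainders (3.2) in each connected component. Start from its Schwarzian expression, written with the measure $d\mu_\infty$.

1. For each region touching the boundary, replace $d\mu_\infty(s)$ by $e^{2\pi\nu}d\mu(s)$ on $0<s<\nu$.
2. Give each boundary arc the weight $e^{-\beta_jE(s)}$.
3. Multiply each vertex by $U_\Delta(s,s')$, where $s$ and $s'$ label the outgoing and incoming arcs.
4. Leave all crossings and interior regions unchanged.
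5. Normalize by $Z$.

## 5 How fast does the box scramble?

We now take $\nu\to\infty$ at fixed proper length $\beta$. This section uses a saddle-point approximation and is not part of the proof of (3.1).

The energy integrals concentrate near $\Phi_h=\alpha\nu$, with differences $\sigma_j=O(1)$. The saddle obeys $E'(\Phi_h)=2\pi/\beta$. The wall is then at proper distance $r$ from the horizon, with $\sinh r=\beta/2\pi$ and $\alpha=1/\cosh r$.

In the series (1.2), the only ratio that contains large parameters obeys

$$
\left|\frac{\Delta+k+i\omega}{b+\Delta+k+is}\right|\le\max\Big(\frac{\Delta+k}{\Delta+k+\frac12},\frac\omega{\nu+s}\Big),
$$

and it tends to $2\alpha/(1+\alpha)<1$. The terms are thus uniformly $O(k^{-3/2})$. Dominated convergence gives

$$
U_\Delta\to(1+\alpha)^{-\Delta}\,{}_2F_1\Big(\Delta,\Delta+i\sigma;2\Delta;\frac{2\alpha}{1+\alpha}\Big)=\frac{e^{i\sigma\tanh^{-1}\alpha}}{\alpha^{\Delta}}\int dt\,k_r(t)\,e^{i\sigma t},\tag{5.1}
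$$

where

$$
k_r(t)=\mathsf c_\Delta\,(\cosh r-\sinh r\cosh t)_+^{\Delta-1},\qquad\mathsf c_\Delta=\frac{2^{\Delta-1}\Gamma(\Delta+\frac12)}{\sqrt\pi\,\Gamma(\Delta)}.\tag{5.2}
$$

The equality in (5.1) follows by comparing (3.13) with (C.1). The phases cancel around the boundary.

The function $k_r$ is the Hamilton–Kabat–Lifschytz–Lowe kernel [20], which reconstructs a field at distance $r$ from the horizon. Each insertion is therefore smeared over a bounded interval of the dimensionless real time $t$. For points on opposite sides of the horizon, reconstruction gives

$$
\int dt\,dt'\,\frac{k_r(t)\,k_{r'}(t')}{\cosh^{2\Delta}\frac{t-t'}2}=\mathcal G_\Delta(r+r').\tag{5.3}
$$

The kernel satisfies $\partial_rk_r=\partial_t(\sinh t\;k_r)-\Delta\cosh t\;k_r$ as a distribution. Differentiate (5.3) in $r$, integrate by parts, and use that $k_r$ is even. The result is

$$
\Delta\int dt\,dt'\,\frac{k_r(t)\,k_{r'}(t')\,e^{\pm(t+t')/2}}{\cosh^{2\Delta+1}\frac{t-t'}2}=-\mathcal G_\Delta'(r+r').\tag{5.4}
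$$

Place the four insertions at $2\pi\tau_j/\beta=\pi j/2+it_j$. Relative to the product of two-point functions, the growing term of the Schwarzian OTOC is [2,9]

$$
-\frac{\Delta_A\Delta_B}{2\Phi_h}\,\frac{e^{(t_2+t_4-t_1-t_3)/2}}{\cosh\frac{t_1-t_3}2\,\cosh\frac{t_2-t_4}2}.
$$

At this order, the curvature of $E(s)$ affects only terms that are polynomial in time, as in [10]. We smear with (5.3) and (5.4), and separate the two pairs by a proper time $T$. For $\beta\ll T$ well before the scrambling time,

$$
\frac{\langle\mathcal O_A\mathcal O_B\rangle_{\rm OTO}}{\langle\mathcal O_A\rangle\langle\mathcal O_B\rangle}=1-\frac1{2\Phi_h}\,\frac{G_A'(L)}{G_A(L)}\frac{G_B'(L)}{G_B(L)}\,e^{2\pi T/\beta}+\dots,\qquad L=2\sinh^{-1}\frac\beta{2\pi}.\tag{5.5}
$$

The exponent saturates the chaos bound [21] at the Tolman temperature. In the prefactor, the wall replaces each weight $\Delta$ by $-G_\Delta'/G_\Delta$, evaluated on the diameter of the disk.

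By (3.14), the remainder of (3.1) is negligible here when $\beta>144\pi$. For smaller $\beta$, (5.5) is the contribution of the factorized term, and we have not shown that the remainder can be dropped.

## 6 Concluding remarks

### 6.1 Comparison with earlier approaches

The $T\bar T$ deformation of the Schwarzian changes the Boltzmann weights [10,11]. Canonical quantization also changes the spectral measure, by terms that are nonperturbative in the cutoff [12]. We have shown that, to all orders in $1/\Phi_b$, the only further change in any free scalar correlator on the disk is the vertex (1.2).

A maximal exponent was already found in [10] from the deformed boundary dynamics. Equation (5.5) extends this to fields inserted at the wall and determines the prefactor. Bulk reconstruction in quantum JT gravity has also been studied with points located by light rays [22]. Here the points are located by the value of the dilaton, and the reconstruction kernel becomes a function of both energies.

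### 6.2 Outlook

**Pinched sectors.** Equation (3.4) separates two sources of nonperturbative corrections: higher winding, and collisions between the two ends of a chord. Evaluating them for crossed diagrams would complete (3.1) in the way that (4.2) completes (4.1). We expect this to remove the restriction on $\beta$ in Section 5.

**Reflecting walls and other potentials.** If matter obeys a boundary condition at the wall, its propagator depends on the whole boundary curve and the argument of Section 3.2 does not apply. For sinh dilaton gravity [15,16], one can ask whether the same factorization holds with a $q$-deformed vertex.

# Appendices

## A The Poisson representation

We adapt the standard derivation for spherical functions [23]. Define

$$
e_s(w,u)=P(w,u)^{\frac12+is}e^{2\nu\arg(w-u)},\qquad a=\frac{w-w'}{w-\bar w'},\qquad\zeta=\frac{u-w'}{u-\bar w'} .
$$

Then $|a|=\tanh(d/2)$ and $|\zeta|=1$, and $P(w',u)\,du/\pi$ is the uniform probability measure for $\zeta$. Direct algebra gives

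$$
1-\frac a\zeta=\frac{2iz'}{w-\bar w'}\,\frac{w-u}{w'-u}.
$$

The modulus and argument of this identity are

$$
\frac{P(w,u)}{P(w',u)}=\frac{1-|a|^2}{|1-a/\zeta|^2},\qquad\arg(w-u)-\arg(w'-u)=\frac{\eta(w,w')}2+\arg\Big(1-\frac a\zeta\Big).
$$

The branch is fixed by continuity from $w=w'$. Hence

$$
\frac{e_s(w,u)}{e_s(w',u)}=e^{\nu\eta(w,w')}(1-|a|^2)^{\frac12+is}\,(1-a/\zeta)^{-\frac12-is-i\nu}\,(1-\bar a\zeta)^{-\frac12-is+i\nu}.\tag{A.1}
$$

Expand the last two factors binomially and average over $\zeta$. Only the diagonal terms survive, and they sum to the hypergeometric function in (2.1). This proves (2.7).

Averaging over the phase of $a$ instead gives the same function. Since $\eta$ is antisymmetric, we obtain

$$
\int[dw]\,e^{\nu\eta(w',w)}\,k(d(w',w))\,e_s(w,u)=\hat k(s)\,e_s(w',u).\tag{A.2}
$$

By (2.7), the same equation holds with $e_s(\cdot,u)$ replaced by $\Pi_s(\cdot,w'')$.

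## B Convergence of connected diagrams

Let $\Xi$ be the function (2.1) at $s=\nu=0$. It satisfies

$$
e^{-d/2}\le\Xi(d)\le C(1+d)e^{-d/2},
$$

and (2.7) gives $|\Pi_s|\le e^{2\pi\nu}\Xi$. Writing $d_{jl}=d(w_j,w_l)$, we show that for connected $D$

$$
C_D=\int\prod_{j=2}^n[dw_j]\prod_j\Xi(d_{j,j+1})\prod_{(jl)\in D}\mathcal G_{\Delta_j}(d_{jl})<\infty .\tag{B.1}
$$

We use Gromov's tree approximation [24, Chapter 2]. Any $n$ points of the hyperbolic plane can be mapped into a metric tree so that all distances change by at most a constant depending only on $n$. Take the tree spanned by the images, and let $\ell$ be its total length.

The closed path $1\to2\to\dots\to n\to1$ crosses every edge an even number of times, and at least twice. If it crosses an edge exactly twice, that edge separates an interval of consecutive points from the rest. By connectedness, some chord then crosses it as well. With $\delta=\min(1,\Delta_1,\dots,\Delta_n)$, this gives

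$$
\tfrac12\sum_jd_{j,j+1}+\sum_{(jl)\in D}\Delta_jd_{jl}\ge(1+\delta)\ell-C .
$$

Walking around the tree gives some cyclic order of the points whose perimeter is at most $2\ell+C$. We also have $\mathcal G_\Delta(d)\le Ce^{-\Delta d}(1+\log_+d^{-1})$. The integrand of (B.1) is therefore at most

$$
C\prod_{(jl)\in D}\big(1+\log_+d_{jl}^{-1}\big)\sum_{\text{cyclic orders}}\ \prod_{\text{sides}}k(d),\qquad k(d)=e^{-(\frac12+\frac\delta4)d}.
$$

Each logarithm is integrable over the unit ball on which it is supported. Moving one point within that ball changes the other factors by a bounded amount. Since the chords have distinct endpoints, the logarithms can be dropped at the cost of a constant.

In each remaining term, bound one factor $k$ by $\Xi$ and apply (A.2) repeatedly at $s=\nu=0$. The result is $\hat k(0)^{n-1}$, which is finite.

## C Rotating the contour

The solution of (3.7) is $\sqrt{\sin\theta}$ times a conical function. The Mehler–Dirichlet formula [25, Eq. 14.12.1] gives

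$$
f_{\Delta,\omega}(\theta)=\mathsf c_\Delta\,\theta\,(\sin\theta)^{1-\Delta}\int_{-1}^1dx\,\Big[2\sin\tfrac{(1+x)\theta}2\,\sin\tfrac{(1-x)\theta}2\Big]^{\Delta-1}e^{\omega x\theta}.\tag{C.1}
$$

This formula continues $f$ to the half-strip $0\le{\rm Re}\,\theta\le\pi-1/\nu$, ${\rm Im}\,\theta\ge0$. There $|\arg\sin\theta|\le\pi/2$, and

$$
\frac c\nu\,\frac{|\theta|\,e^{{\rm Im}\,\theta}}{1+|\theta|}\le|\sin\theta|\le C\,\frac{|\theta|\,e^{{\rm Im}\,\theta}}{1+|\theta|}.
$$

The exponentials in ${\rm Im}\,\theta$ cancel in (C.1). Thus $|f|\le C\nu^Ne^{\omega{\rm Re}\,\theta}|\theta|^\Delta$ for $|\theta|\le1$, and $|f|\le C\nu^Ne^{\omega{\rm Re}\,\theta}|\theta|$ otherwise. Here and below, $C$ and $N$ may increase from line to line. It follows that

$$
|h_j(\theta)|\le C\nu^N|\theta|^{\Delta_j-1}\exp\Big(\omega_j{\rm Re}\,\theta+\frac\pi2|\sigma_j|-\frac12{\rm Im}\,\theta\Big).\tag{C.2}
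$$

Define the convolution along rays,

$$
\mathcal B(\Theta)=\Theta^{n-1}\int_{x_j\ge0}d^nx\;\delta\Big(1-\sum_jx_j\Big)\prod_jh_j(x_j\Theta).
$$

It is holomorphic inside the half-strip and continuous on its boundary away from the origin. By (C.2),

$$
|\mathcal B(\Theta)|\le C\nu^N|\Theta|^{\Delta_{\rm tot}-1}\exp\Big(2\pi\max_js_j+\frac\pi2\sum_j|\sigma_j|-\frac12{\rm Im}\,\Theta\Big).\tag{C.3}
$$

With $\Theta_0=\pi-1/\nu$, Cauchy's theorem and Fubini's theorem give

$$
\int_0^{\Theta_0}d\Theta\,e^{-2\nu\Theta}\mathcal B=\prod_j\int_0^{i\infty}d\theta\,e^{-2\nu\theta}h_j-\int_{\Theta_0}^{\Theta_0+i\infty}d\Theta\,e^{-2\nu\Theta}\mathcal B .
$$

The left side is the integral in (3.12). In the last term $|e^{-2\nu\Theta}|=e^2e^{-2\pi\nu}$. Multiply that term by the prefactor $\prod_j(2\nu)^{\Delta_j}/\Gamma(\Delta_j+i\sigma_j)$, and use (C.3) together with

$$
|\Gamma(\Delta+i\sigma)|^{-1}\le C(1+|\sigma|)^{1/2}e^{\pi|\sigma|/2}.
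$$

Since $|\sigma_j|\le\nu$, this gives the bound on $\varepsilon_1$ in (3.2).

## D Equal-time commutators

We use the operator description of the Schwarzian boundary particle [5–8]. The kernels (2.9) are the spectral projectors of

$$
\mathsf H=-p^2-\mathsf e,\qquad p=z\partial_z-\tfrac12,\qquad\mathsf e=2z\partial_x,
$$

with eigenvalue $s^2$. They satisfy $\int d\mu_\infty\,\Pi_s^\infty=1$.

An insertion is the multiplication operator $O=z^\Delta\mathcal O(x)$. Write $O'=[\mathsf e,O]$, which is a multiplication operator of weight $\Delta+1$. From $[p,O]=\Delta O$ and $[p,\mathsf e]=\mathsf e$ we find

$$
[\mathsf H,O]=-O(2\Delta p+\Delta^2)-O'.\tag{D.1}
$$

Integrating $\mathcal S_\times$ over $s_2$ places $O_BO_A$ between $\Pi^\infty_{s_1}$ and $\Pi^\infty_{s_3}$. The two operators commute. After they are exchanged the diagram is uncrossed, so the energy between them equals $s_4$. This proves $\overline1=1$.

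Next, (D.1) gives $[[\mathsf H,O_A],O_B]=-2\Delta_A\Delta_BO_AO_B$. In the energy basis this reads

$$
\overline{s_2^2}=s_1^2+s_3^2-s_4^2+2\Delta_A\Delta_B ,
$$

which yields the last identity in (4.8).

Multiplying a vertex by $q_\Delta(s,s')$ amounts to replacing $O$ by

$$
Q=\frac{[\mathsf H,[\mathsf H,O]]+2\Delta^2\{\mathsf H,O\}+\Delta^4O}{8(2\Delta+1)}=\frac14\big(O'p-\Delta O\,\mathsf e\big)+\frac{O'}8+\frac{O''}{8(2\Delta+1)} .
$$

The second form follows by applying (D.1) twice. Its last two terms are multiplication operators, so

$$
[Q_A,O_B]=[O_A,Q_B]=\tfrac14\big(\Delta_BO_A'O_B-\Delta_AO_AO_B'\big).
$$

By (D.1), the expression in parentheses equals

$$
-\Delta_B[\mathsf H,O_A]O_B+\Delta_AO_A[\mathsf H,O_B]-\Delta_A\Delta_B(\Delta_A+\Delta_B)O_AO_B .
$$

In the uncrossed diagram this is $-W\,O_AO_B$, with $W$ given in (4.9). Reordering $O_BQ_A$ and $Q_BO_A$ therefore gives

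$$
\overline{q_A(s_2,s_3)}=q_A(s_4,s_1)+\tfrac14W,\qquad\overline{q_B(s_1,s_2)}=q_B(s_3,s_4)+\tfrac14W .
$$

Adding these gives $\delta q=W/2$.
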